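\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Half-commutative orthogonal Hopf algebras and Pauli matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bichon and Dubois-Violette proved that every noncommutative half-commutative orthogonal Hopf algebra is isomorphic to a Hopf $*$-algebra $\mathcal A_*(G)$ built from a self-transpose compact group $\mathbb T \subset G \subset U_n$. We give a short elementary proof. The relations $abc=cba$ make the anticommutators $ab+ba$ central and forbid three anticommuting symmetries. Hence, in an irreducible representation, the generators are either scalars or real combinations of two Pauli matrices. The coefficients of these combinations form the group $G$.
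\end{abstract}

\maketitle

\section{Introduction}

The half-liberated orthogonal quantum group $O_n^*$ of Banica and Speicher \cite{bsp} is obtained from $O_n$ by weakening the commutation of the coordinates to the relations
$$abc=cba, \quad a,b,c \in \{v_{ij}\}.$$
The Hopf $*$-algebras of its quantum subgroups are called half-commutative orthogonal Hopf algebras. Following work on the representation theory of $O_n^*$ \cite{bve} and on its $2\times 2$ matrix model \cite{bcs2}, Bichon and Dubois-Violette \cite{bdv} attached such an algebra $\mathcal A_*(G) \subset \mathcal R(G) \rtimes \mathbb C\mathbb Z_2$ to each self-transpose compact subgroup $G \subset U_n$. Their main theorem \cite[Theorem 4.7]{bdv} states that every noncommutative half-commutative orthogonal Hopf algebra $A$ is of this form, with $G$ doubly non-real and containing the scalars.

The proof in \cite{bdv} places $A$ in an exact sequence, by means of a faithful flatness theorem \cite{chi}. It then presents $A$ by Tannaka--Krein duality \cite{wo2}, transfers the relations to $U_n$, and concludes with a presentation of $\mathcal R(PU_n)$ and the five lemma of \cite{bbcc}. The purpose of this note is to prove the same theorem without any of these tools. The argument has three steps.
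\begin{enumerate}
\item An irreducible family of half-commuting self-adjoint operators consists either of scalars or, in a suitable basis, of matrices $M(z)=\left(\begin{smallmatrix} 0 & z \\ \bar z & 0\end{smallmatrix}\right)$.
\item The matrices $g$ for which $v_{ij} \mapsto M(g_{ij})$ is a representation of $A$ form a compact group $G$.
\item The algebras $A$ and $\mathcal A_*(G)$ have the same relations, namely those satisfied by $(M(g_{ij}))$ for all $g \in G$.
\end{enumerate}
Besides Schur's lemma, we use one outside result: the irreducible $*$-representations of the Hopf $*$-algebra of a compact quantum group separate its points. This is one of the foundational facts of the theory \cite{wo1,diko}, and does not involve half-commutation.

The closest earlier work after \cite{bdv} is Bichon's paper on half-liberated spheres \cite{bi}, which contains the statement of step (1), up to normalization. There it is deduced from a faithful crossed product model, which rests on a $\mathbb Z_2$-grading and on the identification of the even subalgebra with the functions on a complex projective space. We prove (1) directly from the relations, and faithfulness of the model comes out as a consequence. The idea of finding quantum subgroups by asking which representations factor through a quotient goes back to Podle\'s \cite{pod}. It was developed for cocycle twists of compact groups by Bichon and Yuncken \cite{by}, and for graded twists by Bichon, Neshveyev and Yamashita \cite{bny}; steps (2) and (3) follow this strategy. The matrices $M(z)$ come from \cite{bcs2}, and the set of parameters for which they satisfy given equations is also considered in \cite[Section 12d]{ban}. What we have not seen elsewhere is the Clifford algebra proof of (1), and the resulting direct proof of the theorem, which needs no even subalgebra, no grading and no prior knowledge of $O_n^*$.

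Section 2 contains the definitions and the background. Step (1) is carried out in Section 3. Section 4 contains steps (2) and (3), followed by the basic examples. Algebras and algebra maps are unital and over $\mathbb C$.

\section{Preliminaries}

\subsection{Classical groups}
We write $\mathbb T$ for the unit circle, identified with the scalar matrices in $U_n$. The following terminology is that of \cite{bdv}.

\begin{definition}
A compact subgroup $G \subset U_n$ is called self-transpose if it is stable under $g \mapsto g^t$, or equivalently under $g \mapsto \bar g=(g^t)^{-1}$. It is called doubly non-real if $g_{ij}\overline{g_{kl}} \notin \mathbb R$ for some $g \in G$ and some $i,j,k,l$.
\end{definition}

Recall that a nonempty closed subset of $U_n$ that is stable under products is a subgroup. Indeed, if $g$ belongs to it, choose $m_1<m_2<\cdots$ such that $g^{m_k}$ converges. Then $g^{-1}$ is the limit of the positive powers $g^{m_{k+2}-m_k-1}$.

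\subsection{Orthogonal Hopf algebras}

\begin{definition}
An orthogonal Hopf algebra is a Hopf $*$-algebra $A$ generated by self-adjoint elements $v_{ij}$, $1 \leq i,j \leq n$, such that $v=(v_{ij})$ satisfies $vv^t=v^tv=1$ and
$$\Delta(v_{ij})=\sum_k v_{ik}\otimes v_{kj}, \qquad \varepsilon(v_{ij})=\delta_{ij}, \qquad S(v_{ij})=v_{ji}.$$
It is half-commutative if the $v_{ij}$ half-commute, that is, if $abc=cba$ for all $a,b,c \in \{v_{ij}\}$.
\end{definition}

By a representation of $A$ we mean a $*$-algebra map from $A$ to the bounded operators on a nonzero Hilbert space. It is irreducible if it has no nontrivial closed invariant subspace. In that case, by Schur's lemma, only scalars commute with its image. We will use the following standard result \cite[Proposition 2.4, Theorem 4.4 and Proposition 4.7]{diko}.

\begin{proposition}\label{sep}
Let $A$ be a Hopf $*$-algebra generated by the coefficients of a finite-dimensional unitary corepresentation, for instance an orthogonal Hopf algebra. For every nonzero $a \in A$ there is an irreducible representation $\pi$ of $A$ with $\pi(a) \neq 0$.
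\end{proposition}

The reason is that the Haar functional is positive definite, so that $A$ embeds in a $C^*$-algebra, and the irreducible representations of a $C^*$-algebra separate its points.

\subsection{The Hopf algebra $\mathcal A_*(G)$}
Let $G \subset U_n$ be a self-transpose compact subgroup, and let $\mathcal R(G)$ be the Hopf $*$-algebra generated by the coordinate functions $u_{ij}$ on $G$. The automorphism $g \mapsto \bar g$ of $G$ gives a crossed product Hopf $*$-algebra
$$\mathcal R(G) \rtimes \mathbb C\mathbb Z_2=\mathcal R(G) \oplus \mathcal R(G)s,$$
in which $s$ is group-like, $s=s^*=s^{-1}$, and $(sfs)(g)=f(\bar g)$ for $f \in \mathcal R(G)$. The elements $w_{ij}=u_{ij}s$ are self-adjoint, and satisfy $\Delta(w_{ij})=\sum_k w_{ik}\otimes w_{kj}$, $\varepsilon(w_{ij})=\delta_{ij}$ and $S(w_{ij})=w_{ji}$.

\begin{definition}[\cite{bdv}]
The Hopf $*$-subalgebra of $\mathcal R(G) \rtimes \mathbb C\mathbb Z_2$ generated by the $w_{ij}$ is denoted $\mathcal A_*(G)$.
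\end{definition}

For $z \in \mathbb C$ we put
$$M(z)=\begin{pmatrix} 0 & z \\ \bar z & 0 \end{pmatrix}.$$
This matrix is self-adjoint and depends $\mathbb R$-linearly on $z$. Up to sign, $M(1)$ and $M(i)$ are two of the Pauli matrices. We have
\begin{equation}\label{prod}
M(x)M(y)=\begin{pmatrix} x\bar y & 0 \\ 0 & \bar x y\end{pmatrix}, \qquad M(x)M(y)M(z)=M(x\bar yz).
\end{equation}
For $g \in M_n(\mathbb C)$, let $M_g$ denote the family $(M(g_{ij}))_{i,j}$. The next lemma is the usual matrix picture of a crossed product by $\mathbb Z_2$.

\begin{lemma}\label{model}
Let $P$ be a noncommutative polynomial in $n^2$ variables. Then $P(w)=0$ in $\mathcal A_*(G)$ if and only if $P(M_g)=0$ for all $g \in G$.
\end{lemma}

\begin{proof}
For $g \in G$, the formula
$$\rho_g(f+f's)=\begin{pmatrix} f(g) & f'(g) \\ f'(\bar g) & f(\bar g)\end{pmatrix}$$
defines an algebra map $\mathcal R(G) \rtimes \mathbb C\mathbb Z_2 \to M_2(\mathbb C)$ with $\rho_g(w_{ij})=M(g_{ij})$. The first row shows that an element killed by every $\rho_g$ is zero.
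\end{proof}

In particular, by \eqref{prod}, $\mathcal A_*(G)$ is a half-commutative orthogonal Hopf algebra.

\section{Half-commuting operators}

\begin{lemma}\label{pauli}
Let $x_1, \ldots, x_N$ be half-commuting bounded self-adjoint operators acting irreducibly on a nonzero Hilbert space $H$. Then either $\dim H=1$, or $\dim H=2$ and there is an orthonormal basis of $H$ in which every $x_k$ has the form $M(z_k)$, with $z_k \in \mathbb C$.
\end{lemma}

\begin{proof}
Let $E$ be the real linear span of the $x_k$. By trilinearity, $abc=cba$ for all $a,b,c \in E$, and so
$$(ab+ba)c=cba+cab=c(ab+ba).$$
By Schur's lemma, the self-adjoint operator $ab+ba$ is a real scalar. Thus $\frac12(ab+ba)$ is a symmetric bilinear form on $E$, which is positive definite because $a^2=a^*a$. An orthonormal basis of $E$ consists of pairwise anticommuting operators with square $1$.

Three such operators would satisfy $abc=-cba=-abc$, which is impossible since $abc$ is invertible. Hence $\dim E \leq 2$. If $\dim E \leq 1$, the $x_k$ commute, so they are scalars and $\dim H=1$.

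Otherwise, let $a,b$ be an orthonormal basis of $E$ and put $t=iab$. Then $t=t^*$, $t^2=1$ and $ta=-at$. In particular $t \neq -1$, so there is a unit vector $\xi$ with $t\xi=\xi$. The unit vector $\eta=a\xi$ satisfies $t\eta=-\eta$, so it is orthogonal to $\xi$. Since $b=-iat$, we get
$$a\xi=\eta, \qquad a\eta=\xi, \qquad b\xi=-i\eta, \qquad b\eta=i\xi.$$
By irreducibility, $(\xi,\eta)$ is a basis of $H$. In this basis $a=M(1)$ and $b=M(i)$, so $E=M(\mathbb C)$.
\end{proof}

\section{The structure theorem}

In this section $A$ is a half-commutative orthogonal Hopf algebra, with generators $v_{ij}$, $1 \leq i,j \leq n$. We write $e_1,e_2$ for the standard basis of $\mathbb C^2$.

\begin{definition}
Let $G_A$ be the set of $g \in M_n(\mathbb C)$ for which there is an algebra map
$$\pi_g : A \longrightarrow M_2(\mathbb C), \qquad v_{ij} \longmapsto M(g_{ij}).$$
Equivalently, $g \in G_A$ if $P(M_g)=0$ for every noncommutative polynomial $P$ with $P(v)=0$.
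\end{definition}

\begin{lemma}\label{group}
If $G_A$ is nonempty, then it is a self-transpose compact subgroup of $U_n$ containing $\mathbb T$.
\end{lemma}

\begin{proof}
The set $G_A$ is closed, by its second description. Applying $\pi_g$ to $\sum_k v_{ik}v_{jk}=\delta_{ij}$ and using \eqref{prod} gives $gg^*=1$, so $G_A \subset U_n$.

The operator $M(x) \otimes M(y)$ preserves the plane with basis $(e_1 \otimes e_1, e_2 \otimes e_2)$, and acts on it as $M(xy)$. Hence, for $g,h \in G_A$, the representation $(\pi_g \otimes \pi_h)\Delta$ preserves this plane, and $v_{ij}$ acts on it as
$$\sum_k M(g_{ik}h_{kj})=M((gh)_{ij}).$$
So $gh \in G_A$. Being nonempty, closed and stable under products, $G_A$ is a compact subgroup of $U_n$.

Conjugation by $M(1)$ turns $M(z)$ into $M(\bar z)$. For $\lambda \in \mathbb T$, conjugation by $\mathrm{diag}(\lambda,1)$ turns $M(z)$ into $M(\lambda z)$. Conjugating $\pi_g$ by these matrices shows that $\bar g$ and $\lambda g$ lie in $G_A$ whenever $g$ does. So $G_A$ is self-transpose and, taking $g=1$, contains $\mathbb T$.
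\end{proof}

\begin{proposition}\label{iso}
If $G_A$ is nonempty, then $v_{ij} \mapsto w_{ij}$ defines a Hopf $*$-algebra isomorphism $A \simeq \mathcal A_*(G_A)$.
\end{proposition}

\begin{proof}
We first show that every irreducible representation $\pi$ of $A$ is equivalent to a subrepresentation of some $\pi_g$, $g \in G_A$. Apply Lemma \ref{pauli} to the operators $\pi(v_{ij})$. In the two-dimensional case, $\pi$ is itself equivalent to some $\pi_g$. In the one-dimensional case, $g=(\pi(v_{ij}))$ is a real matrix. Since $1 \in G_A$ by Lemma \ref{group}, we can form the representation $(\pi_1 \otimes \pi)\Delta$, which sends $v_{ij}$ to
$$\sum_k M(\delta_{ik})\,g_{kj}=M(g_{ij}).$$
Thus $g \in G_A$, and $\pi$ is the restriction of $\pi_g$ to the line $\mathbb C(e_1+e_2)$.

By Proposition \ref{sep}, the $\pi_g$ therefore separate the points of $A$. Together with Lemma \ref{model}, this gives, for every noncommutative polynomial $P$,
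$$P(v)=0 \iff P(M_g)=0 \text{ for all } g \in G_A \iff P(w)=0.$$
So $v_{ij} \mapsto w_{ij}$ defines an algebra isomorphism. It preserves $*$, $\Delta$, $\varepsilon$ and $S$, since it does so on the generators.
\end{proof}

\begin{theorem}[Bichon and Dubois-Violette]\label{main}
If the half-commutative orthogonal Hopf algebra $A$ is noncommutative, then $G=G_A$ is a self-transpose, doubly non-real compact group with $\mathbb T \subset G \subset U_n$, and $A \simeq \mathcal A_*(G)$ as Hopf $*$-algebras.
\end{theorem}

\begin{proof}
Choose two generators $v_{ij}$, $v_{kl}$ that do not commute. By Proposition \ref{sep}, their images under some irreducible representation do not commute. This representation is not one-dimensional, so by Lemma \ref{pauli} it is equivalent to $\pi_g$ for some $g \in G_A$. As $M(g_{ij})$ and $M(g_{kl})$ do not commute, \eqref{prod} gives $g_{ij}\overline{g_{kl}} \notin \mathbb R$. In particular $G_A$ is nonempty, and Lemma \ref{group} and Proposition \ref{iso} give the remaining assertions.
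\end{proof}

When $A$ is given by a presentation, $G_A$ is found by substituting $M(g_{ij})$ for $v_{ij}$ in the relations. For the universal half-commutative orthogonal Hopf algebra $A_o^*(n)$, this recovers \cite[Theorem 4.6]{bdv}.

\begin{corollary}
For every $n \geq 1$, the Hopf $*$-algebras $A_o^*(n)$ and $\mathcal A_*(U_n)$ are isomorphic.
\end{corollary}

\begin{proof}
By \eqref{prod}, for every $g \in U_n$ the self-adjoint matrices $M(g_{ij})$ half-commute and satisfy the orthogonality relations. Hence $G_{A_o^*(n)}=U_n$, and Proposition \ref{iso} applies.
\end{proof}

\begin{example}{\rm
The Hopf algebra $A_h^*(n)$ of \cite{bcs} is the quotient of $A_o^*(n)$ by the relations $v_{ij}v_{ik}=0=v_{ji}v_{ki}$ for $j \neq k$. For $M_g$ these read $g_{ij}\overline{g_{ik}}=0=g_{ji}\overline{g_{ki}}$. So $A_h^*(n) \simeq \mathcal A_*(K_n)$, where $K_n$ is the group of monomial unitary matrices, as stated in \cite{bdv}.}
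\end{example}

\begin{remark}{\rm
In the basis $(e_1+e_2,e_1-e_2)$, the matrix $M(1)$ becomes $\mathrm{diag}(1,-1)$. Hence $1 \in G_A$ exactly when $v_{ij} \mapsto -\delta_{ij}$ defines a character of $A$, that is, when there is a Hopf algebra map $A \to \mathbb C\mathbb Z_2$ with $v_{ij} \mapsto \delta_{ij}s$. In \cite{bdv} the existence of this map for noncommutative $A$ is obtained from faithful flatness. Here it comes from the fact that a nonempty closed subsemigroup of $U_n$ contains the identity.}
\end{remark}

\end{document}
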